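\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sd}{sd}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Spc}{\mathbf{S}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Is one suspension enough?]{Is one suspension enough?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, if some iterated suspension of a map of compact Hausdorff spaces is a shape equivalence, then its first suspension is a strong shape equivalence. No dimension or movability assumption is needed. In particular, a compactum with a cell-like iterated suspension has a cell-like suspension. For metrizable continua, finite shape dimension and polyhedral shape also descend to the first suspension. Two examples show that the last suspension cannot be removed and that a stable shape equivalence is not a sufficient hypothesis.
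\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Each suspension may destroy some homotopical information, and a map can stay essential for many steps before it becomes null-homotopic. The property of being an equivalence behaves more simply, at least for good spaces.

Take a map $f\colon X\to Y$ of connected finite complexes such that $\Sigma^kf$ is a homotopy equivalence for some $k$. Then $f$ is an isomorphism in homology. As $\Sigma X$ and $\Sigma Y$ are simply connected, Whitehead's theorem says that $\Sigma f$ is a homotopy equivalence. For general compact spaces one replaces homotopy equivalences by \emph{shape equivalences}, the maps which induce a bijection $[Y,T]\to[X,T]$ for every CW complex $T$. The argument survives for continua of finite shape dimension, thanks to the Hurewicz and Whitehead theorems of shape theory (see \cite{Mo} and \cite[Ch.\ II]{MS}).

In infinite dimension the argument breaks down. Recall that $X$ is \emph{cell-like} if $X\to\pt$ is a shape equivalence. The continua of Kahn \cite{Ka} and Taylor \cite{Ta} have the \v{C}ech cohomology and the homotopy pro-groups of a point, and yet none of their suspensions is cell-like. So ordinary cohomology does not decide whether a suspension is a shape equivalence, and we are left with the following question:
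\medskip

\centerline{\sf If $\Sigma^kf$ is a shape equivalence for some $k$, is $\Sigma f$ a shape equivalence?}
\medskip

\noindent We know of no problem list which records it, and of no answer in the literature, even for $k=2$ and $Y=\pt$. Weaker forms of the cell-like case, with several suspensions in the conclusion, may be known to experts.

We show that the answer is always positive. Following \cite{DN}, we call $f$ a \emph{strong shape equivalence} if $\Map(Y,T)\to\Map(X,T)$ is a weak homotopy equivalence for every CW complex $T$. Throughout, compact spaces are Hausdorff, a continuum is a non-empty connected compact space, and suspensions of compact spaces are unreduced.

\begin{thm}\label{thm:main}
Let $f\colon X\to Y$ be a map of compact spaces. If $\Sigma^kf$ is a shape equivalence for some $k\ge0$, then $\Sigma f$ is a strong shape equivalence. In particular, if $\Sigma^kX$ is cell-like for some $k$, then $\Sigma X$ is cell-like.
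\end{thm}

The case $k=0$ is elementary. We do not address the older problem of whether a shape equivalence of compacta is itself strong (see \cite{EH}). Theorem \ref{thm:main} is proved in Section \ref{sec:maps}, where we also show that the join $\Sigma^kf=f*\id_{S^{k-1}}$ can be replaced by the join with any non-empty finite complex which is not rationally acyclic.

The proof rests on a statement about left exact functors on spaces, established in Section \ref{sec:general}. Its idea is that the loop space of a simply connected finite complex $K$ is built from double loop spaces in finitely many steps, by means of the evaluation fibration $\Map(K,K)\to K$. This fibration, and its relation to the classifying space of the monoid of self-equivalences of $K$, are classical tools from the work of Gottlieb \cite{Go}. Since the number of steps is finite, no convergence problem arises.

In Section \ref{sec:dim} we apply the same statement to Postnikov towers. This gives our second result, where $\sd$ denotes the shape dimension.

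\begin{thm}\label{thm:dim}
Let $X$ be a continuum and let $k\ge1$.
\begin{itemize}
\item[(1)] If $\Sigma X$ is not cell-like, then
\[
\sd\Sigma^kX=\sd\Sigma X+k-1.
\]
In particular, one side is finite if and only if the other is.
\item[(2)] If $X$ is metrizable and $\Sigma^kX$ is shape dominated by a finite complex, then $\Sigma X$ has the shape of a finite complex.
\end{itemize}
\end{thm}

The closest earlier results without dimension restrictions that we know belong to stable shape theory. Nowak \cite{No} considers compact spaces $X$ whose stable cohomotopy groups $\pi^n_s(X)$ vanish for almost all $n>0$. He proves that, if the integral cohomology groups of $X$ are countable (respectively finitely generated), then a high suspension of $X$ has the \emph{stable} shape of a finite-dimensional compactum (respectively of a finite complex). Our theorems concern the shape itself. Suspensions which are contractible, rather than cell-like, are studied in \cite{KR} in connection with a problem of Bestvina and Edwards.

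Section \ref{sec:geometry} translates both theorems into statements about Hilbert cube manifolds. In Section \ref{sec:counter} we show that Theorem \ref{thm:main} is sharp at both ends. A continuum with cell-like suspension need not be cell-like, even when all its homotopy pro-groups vanish. Moreover, there is a continuum with the stable shape of a point, all of whose suspensions have infinite shape dimension. Thus the word `stable' cannot be deleted from Nowak's theorem.

\section{A general result}\label{sec:general}

Let $\Spc$ be the $\infty$-category of spaces. Limits, colimits and fibres in $\Spc$ are meant in the homotopical sense. A functor $\Phi\colon\Spc\to\Spc$ is \emph{left exact} if it preserves finite limits. In this case $\Phi(\pt)\simeq\pt$, so a base point of $T$ determines one of $\Phi(T)$, and $\Phi(\Omega T)\simeq\Omega\Phi(T)$.

\begin{definition}\label{def:local}
A left exact functor $\Phi$ is \emph{continuous} if, for every $i\ge1$, the functor $T\mapsto\pi_i\Phi(T)$ preserves filtered colimits of simply connected pointed spaces.

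Given a natural transformation $\eta\colon\Phi\to\Psi$ of left exact functors, a space $Z$ is \emph{$\eta$-local} if $\eta_Z\colon\Phi(Z)\to\Psi(Z)$ is an equivalence.
\end{definition}

\begin{remark}\label{rmk:closure}
The $\eta$-local spaces are closed under finite limits and retracts. Suppose that, for some $k$, all $k$-fold loop spaces are $\eta$-local. Then so are all discrete spaces. Indeed, a discrete abelian group is a $k$-fold loop space, a non-empty set is a retract of such a group, and $\emptyset$ is the pullback of the two different maps $\pt\to\{0,1\}$.
\end{remark}

We call a CW complex \emph{reduced} if it has one $0$-cell and no $1$-cells. Every simply connected space is equivalent to a reduced complex, and hence to a filtered colimit of finite reduced complexes.

\begin{lem}\label{lem:pointedmaps}
Assume that all double loop spaces are $\eta$-local. If $L$ is a finite reduced complex and $T$ is a pointed space, then $\Map_*(L,T)$ and each of its components are $\eta$-local.
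\end{lem}

\begin{proof}
If $\dim L\le2$, then $L$ is a finite wedge of $2$-spheres and $\Map_*(L,T)$ is a finite power of $\Omega^2T$. Otherwise $L$ is equivalent to the cofibre of a pointed map $S^{j-1}\to L'$, where $j\ge3$ and $L'$ is reduced with fewer cells. Then $\Map_*(L,T)$ is the fibre of
\[
\Map_*(L',T)\longrightarrow\Omega^{j-1}T.
\]
The source is $\eta$-local by induction and the target is a double loop space, so the fibre is $\eta$-local. Finally, a component of a space is a retract of it.
\end{proof}

The main step is the passage from two loops to one.

\begin{prop}\label{prop:step}
Let $\eta\colon\Phi\to\Psi$ be a natural transformation of continuous left exact functors. If all double loop spaces are $\eta$-local, then all loop spaces are $\eta$-local.
\end{prop}

\begin{proof}
As a space, a loop space is the product of a discrete set and of the loop space of a simply connected space. By Remark \ref{rmk:closure} it is enough to consider $\Omega T$ with $T$ simply connected. The map $\eta_{\Omega T}\simeq\Omega\eta_T$ is a loop map, and it is bijective on $\pi_i$ for $i\ge1$ because $\Omega^2T$ is $\eta$-local. Thus we have to prove that the homomorphism
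\[
\theta_T\colon\pi_1\Phi(T)\longrightarrow\pi_1\Psi(T)
\]
induced by $\eta$ is bijective for every simply connected $T$.

Let $K$ be a finite reduced complex and let $G$ be the component of $\Map(K,K)$ containing the identity, which we take as base point. Evaluation at the $0$-cell gives a fibre sequence
\[
E\longrightarrow G\longrightarrow K.
\]
Since $G$ is connected and $K$ is simply connected, $E$ is connected. Hence $E$ is a component of $\Map_*(K,K)$, and it is $\eta$-local by Lemma \ref{lem:pointedmaps}. On the other hand, $G$ is a connected monoid, so $G\simeq\Omega BG$ with $BG$ simply connected. In particular $\Omega G$ is a double loop space, and it is $\eta$-local too. We obtain a commutative diagram with exact rows
\[
\xymatrix@C=1.4em{
\pi_1\Phi(E)\ar[r]\ar[d]^{\cong}&\pi_1\Phi(G)\ar[r]\ar[d]^{\cong}&\pi_1\Phi(K)\ar[r]^-{\partial}\ar[d]^{\theta_K}&\pi_0\Phi(E)\ar[r]\ar[d]^{\cong}&\pi_0\Phi(G)\ar[d]^{\theta_{BG}}\\
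\pi_1\Psi(E)\ar[r]&\pi_1\Psi(G)\ar[r]&\pi_1\Psi(K)\ar[r]^-{\partial}&\pi_0\Psi(E)\ar[r]&\pi_0\Psi(G),
}
\]
where the last column is identified with $\theta_{BG}$ through $G\simeq\Omega BG$.

We first prove injectivity. Let $a\in\ker\theta_K$. By the fourth column $\partial a$ is the base point, so $a$ is the image of some $b\in\pi_1\Phi(G)$. The image of $b$ in $\pi_1\Psi(G)$ dies in $\pi_1\Psi(K)$, and thus it comes from $\pi_1\Psi(E)$. As the first two columns are bijective, $b$ comes from $\pi_1\Phi(E)$, whence $a=1$. So $\theta_K$ is injective for every finite reduced $K$. By continuity, $\theta_T$ is injective for every simply connected $T$, and in particular for $T=BG$.

Now take $a'\in\pi_1\Psi(K)$ and let $e\in\pi_0\Phi(E)$ correspond to $\partial a'$. The image of $e$ in $\pi_0\Phi(G)$ lies in the kernel of $\theta_{BG}$, so it is the base point. Hence $e=\partial a$ for some $a\in\pi_1\Phi(K)$, and $\partial\theta_K(a)=\partial a'$. This means that $\theta_K(a)$ and $a'$ are in the same coset of the image of $\pi_1\Psi(G)$. By the second column, this image is contained in the image of $\theta_K$. Therefore $a'$ is in the image of $\theta_K$. A second use of continuity shows that $\theta_T$ is surjective for every simply connected $T$.
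\end{proof}

In order to iterate, we suspend the functors. By the Yoneda lemma, a left exact functor $\Phi$ receives an essentially unique natural transformation from $\id_{\Spc}=\Map(\pt,-)$. Using it twice, we set
\[
(S\Phi)(Z):=Z\times_{\Phi(Z)}Z.
\]
This is again a left exact functor, and every $\eta\colon\Phi\to\Psi$ induces $S\eta\colon S\Phi\to S\Psi$.

\begin{lem}\label{lem:susp}
Let $\eta\colon\Phi\to\Psi$ be a natural transformation of left exact functors.
\begin{itemize}
\item[(1)] If $Z$ is $S\eta$-local, then $\Omega_zZ$ is $\eta$-local for every $z\in Z$. The converse holds if $\emptyset$ is $\eta$-local.
\item[(2)] If $\Phi$ is continuous, then so is $S\Phi$.
\end{itemize}
\end{lem}

\begin{proof}
The map $(S\eta)_Z$ is a map over $Z\times Z$. By left exactness, the induced map of fibres over $(z,z')$ is $\eta_P$, where $P$ is the space of paths from $z$ to $z'$. This space is either empty or equivalent to $\Omega_zZ$, which proves (1). For (2), apply the five lemma to the exact sequences
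\[
\pi_{i+1}(T\times T)\to\pi_{i+1}\Phi(T)\to\pi_i(S\Phi)(T)\to\pi_i(T\times T)\to\pi_i\Phi(T).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:general}
Let $\eta\colon\Phi\to\Psi$ be a natural transformation of continuous left exact functors. If all $k$-fold loop spaces are $\eta$-local for some $k\ge1$, then all loop spaces are $\eta$-local and $S\eta$ is an equivalence.
\end{thm}

\begin{proof}
By Remark \ref{rmk:closure}, $\emptyset$ is $\eta$-local. So the second assertion follows from the first and from Lemma \ref{lem:susp}.

We prove the first one by induction on $k$, for all $\eta$ at once. The case $k\le2$ is Proposition \ref{prop:step}. Let $k\ge3$. All components of a loop space are equivalent, so Lemma \ref{lem:susp} shows that all $(k-1)$-fold loop spaces are $S\eta$-local. By induction, all loop spaces are $S\eta$-local. Using Lemma \ref{lem:susp} again, all double loop spaces are $\eta$-local, and Proposition \ref{prop:step} applies.
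\end{proof}

\begin{remark}\label{rmk:topos}
The shape of an $\infty$-topos is the left exact functor $\Gamma_*\Gamma^*\colon\Spc\to\Spc$, where $\Gamma_*$ denotes global sections (see \cite[Sect.\ 7.1.6]{Lu} and \cite{Leh}). It is continuous as soon as $\Gamma_*$ preserves filtered colimits. Hence Theorem \ref{thm:general} applies to every geometric morphism between $\infty$-topoi which are compact in the sense of \cite{Leh}.
\end{remark}

\section{Maps of compact spaces}\label{sec:maps}

We now deduce Theorem \ref{thm:main}, and then extend it from suspensions to joins.

\subsection{Suspensions}\label{subsec:susp}

For a compact space $X$ and a space $T$ of the homotopy type of a CW complex, let $h_X(T):=\Map(X,T)$, with the compact-open topology. This defines a functor
\[
h_X\colon\Spc\longrightarrow\Spc.
\]
It is left exact, since $\Map(X,-)$ commutes with the standard model of the homotopy pullback. It preserves filtered colimits, since a compact subset of a CW complex lies in a finite subcomplex. In particular $h_X$ is continuous. (See \cite[Sect.\ 7.1]{Lu} and \cite{Leh} for this point of view on shape.) As $\Sigma X$ is the double mapping cylinder of $\pt\leftarrow X\to\pt$, there is an equivalence
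\begin{equation}\label{eqn:susp}
h_{\Sigma X}\simeq Sh_X,
\end{equation}
natural in $X$. A map $f\colon X\to Y$ induces $f^*\colon h_Y\to h_X$, and $f$ is a strong shape equivalence exactly when $f^*$ is an equivalence.

The following fact is standard.

\begin{lem}\label{lem:shapeloops}
If $g\colon A\to B$ is a shape equivalence of compact spaces, then all loop spaces are $g^*$-local.
\end{lem}

\begin{proof}
The map $h_B(\Omega T)\to h_A(\Omega T)$ is a loop map. On $\pi_i$, for $i\ge0$, it induces the bijection $[B,\Omega^{i+1}T]\to[A,\Omega^{i+1}T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\eta:=f^*$. By Lemma \ref{lem:shapeloops} and \eqref{eqn:susp}, all loop spaces are $S^k\eta$-local. Applying Lemma \ref{lem:susp} $k$ times, we see that all $(k+1)$-fold loop spaces are $\eta$-local. By Theorem \ref{thm:general}, $S\eta\simeq(\Sigma f)^*$ is an equivalence. The last assertion is the case $Y=\pt$, because the suspensions of a point are contractible.
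\end{proof}

\subsection{Joins}\label{subsec:joins}

We need the following consequence of the thick subcategory theorem of Hopkins and Smith \cite{HS} (see \cite[Sect.\ 9]{Ba} for its integral form). A thick subcategory of the homotopy category of finite spectra which contains an object with non-zero rational homology contains the sphere spectrum.

\begin{cor}\label{cor:join}
Let $f\colon X\to Y$ be a map of compact spaces and let $P$ be a non-empty finite complex with $\widetilde H_*(P;\QQ)\neq0$. If $f*\id_P\colon X*P\to Y*P$ is a shape equivalence, then $\Sigma f$ is a strong shape equivalence.
\end{cor}

\begin{proof}
Say that a finite pointed complex $L$ is \emph{admissible} if there is an $N$ such that $\Map_*(\Sigma^NL,T)$ is $f^*$-local for every pointed space $T$. The same then holds for all larger $N$. By the Freudenthal theorem, equivalences, cofibre sequences and retractions of finite spectra are realized by finite complexes after enough suspensions. Since $f^*$-local spaces are closed under fibres and retracts, the shifts of the suspension spectra of admissible complexes form a thick subcategory.

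Choose a base point of $P$. For a pointed space $Z$ we have
\[
h_{X*P}(Z)\simeq h_X(Z)\times_{h_X(Z^P)}Z^P.
\]
The fibre of $Z\to Z^P$ over the constant map at the base point is $\Map_*(\Sigma P,Z)$. Hence the fibre of $h_{X*P}(Z)\to Z^P$ over the same point is $h_X(\Map_*(\Sigma P,Z))$, naturally in $X$. Taking $Z=\Omega T$ and using Lemma \ref{lem:shapeloops}, we find that $\Map_*(\Sigma^2P,T)$ is $f^*$-local. So $P$ is admissible, and therefore $S^0$ is admissible. This is the hypothesis of Theorem \ref{thm:general}.
\end{proof}

\begin{remark}\label{rmk:join}
The assumption on $P$ is necessary. If $P$ is rationally acyclic, let $X$ be a simply connected mod $p$ Moore space, where the prime $p$ does not divide the order of $\widetilde H_*(P;\ZZ)$. Then $X*P$ is contractible, while $\Sigma X$ is not.
\end{remark}

\section{Shape dimension}\label{sec:dim}

For a compact space $X$, we have $\sd X\le r$ if every map from $X$ to a CW complex is homotopic to a map into the $r$-skeleton. If $X$ is metrizable, this holds if and only if $X$ has the shape of a compactum of dimension at most $r$ (see \cite[Ch.\ II, Sect.\ 1]{MS}). We write $H^i(X;A)=[X,K(A,i)]$ for \v{C}ech cohomology. Given $d\ge0$, we say that $X$ is \emph{acyclic above $d$} if $H^i(X;A)=0$ for all $i>d$ and all abelian groups $A$. Clearly
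\begin{equation}\label{eqn:acyclic}
\sd\Sigma^kX\le r\quad\Longrightarrow\quad X\text{ is acyclic above }\max(r-k,0).
\end{equation}

Let $P_nZ$ be the $n$-th Postnikov truncation of a space $Z$, and set
\[
\hh_X(Z):=\lim_nh_X(P_nZ).
\]
There is an obvious natural transformation $\varepsilon_X\colon h_X\to\hh_X$. Since $Z\simeq\lim_nP_nZ$, the equivalence \eqref{eqn:susp} identifies $\varepsilon_{\Sigma X}$ with $S\varepsilon_X$.

\begin{lem}\label{lem:postnikov}
The functor $\hh_X$ is left exact. If $X$ is acyclic above $d$, then the following hold.
\begin{itemize}
\item[(1)] For $T$ simply connected, $i\ge1$ and $n>d+i$, the map $\pi_i\hh_X(T)\to\pi_ih_X(P_nT)$ is bijective. In particular, $\hh_X$ is continuous.
\item[(2)] If $F$ is a $d$-connected simple space, then $\hh_X(F)$ is connected.
\end{itemize}
\end{lem}

\begin{proof}
Clearly $\hh_X(\pt)\simeq\pt$. Let $Z=Z_1\times_{Z_0}Z_2$ and $Z'_n:=P_nZ_1\times_{P_nZ_0}P_nZ_2$. The space $Z'_n$ is $n$-truncated, and the fibres of $Z\to Z'_n$ are $(n-1)$-connected. Thus $P_mZ'_n\simeq Z'_n$ for $m\ge n$, while $P_mZ'_n\simeq P_mZ$ for $m<n$. Computing $\lim_{m,n}h_X(P_mZ'_n)$ in the two possible orders, we get
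\[
\hh_X(Z)\simeq\lim_nh_X(Z'_n)\simeq\hh_X(Z_1)\times_{\hh_X(Z_0)}\hh_X(Z_2).
\]

If $T$ is a connected simple space, there are fibre sequences
\[
h_X(P_{n+1}T)\longrightarrow h_X(P_nT)\longrightarrow B_n:=h_X(K(\pi_{n+1}T,n+2)),
\]
and $\pi_jB_n=H^{n+2-j}(X;\pi_{n+1}T)$ vanishes for $j<n+2-d$. So the towers $\pi_ih_X(P_nT)$ and $\pi_{i+1}h_X(P_nT)$ are constant for $n>d+i$, and the Milnor exact sequence gives the bijection in (1). Continuity follows, as $P_n$ and $h_X$ preserve filtered colimits.

For (2), take $T=F$. The space $h_X(P_dF)$ is contractible and $B_n$ is simply connected for $n\ge d$. Hence, from the $d$-th stage on, the tower $h_X(P_nF)$ consists of connected spaces and of maps which are onto on $\pi_1$. Its limit is therefore connected.
\end{proof}

\begin{prop}\label{prop:conv}
Let $X$ be a compact space such that $\sd\Sigma^kX<\infty$ for some $k$. Then all loop spaces are $\varepsilon_X$-local.
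\end{prop}

\begin{proof}
Put $Y:=\Sigma^kX$ and $r:=\sd Y$. We first check that all loop spaces are $\varepsilon_Y$-local. Discrete spaces obviously are, so we only need to consider $\Omega T$ with $T$ simply connected. Let $T\langle n\rangle$ be the fibre of $T\to P_nT$. Every map from $Y$ to an $r$-connected CW complex is null-homotopic, and so
\[
\pi_jh_Y(T\langle n\rangle)=[Y,\Omega^jT\langle n\rangle]
\]
is trivial for $n\ge r+j$. Hence, for fixed $i\ge1$ and large $n$, the map $\pi_ih_Y(T)\to\pi_ih_Y(P_nT)$ is bijective. By Lemma \ref{lem:postnikov}, so is $\pi_ih_Y(T)\to\pi_i\hh_Y(T)$. This says that $\Omega T$ is $\varepsilon_Y$-local.

Since $\varepsilon_Y\simeq S^k\varepsilon_X$, Lemma \ref{lem:susp} shows that all $(k+1)$-fold loop spaces are $\varepsilon_X$-local. The functor $\hh_X$ is continuous by \eqref{eqn:acyclic} and Lemma \ref{lem:postnikov}, so we can apply Theorem \ref{thm:general}.
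\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
A continuum $Y$ is an inverse limit of connected finite polyhedra $Y_\lambda$, and $\Sigma Y$ is the limit of the $\Sigma Y_\lambda$. Thus every map from $\Sigma Y$ to a CW complex factors up to homotopy through the suspension of some projection $Y\to Y_\lambda$. This has two consequences. First, every such map factors through a finite reduced complex. Second, $\sd\Sigma Y\le\sd Y+1$, and so
\[
\sd\Sigma^kX\le\sd\Sigma X+k-1.
\]

To prove the opposite inequality we can assume that $r:=\sd\Sigma^kX$ is finite. By \eqref{eqn:acyclic}, $X$ is acyclic above $d:=\max(r-k,0)$. Let $T$ be a reduced complex and let $T'$ be its $(d+1)$-skeleton. The fibre $F$ of $T'\to T$ is $d$-connected. It is also simple: for $d\ge1$ it is simply connected, and for $d=0$ we have $T'=\pt$ and $F=\Omega T$. By Lemma \ref{lem:postnikov} the space $\hh_X(F)$ is connected, and hence $\pi_1\hh_X(T')\to\pi_1\hh_X(T)$ is surjective. By Proposition \ref{prop:conv} this map is identified with
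\[
[X,\Omega T']\longrightarrow[X,\Omega T].
\]
Every map $\Sigma X\to T$ is homotopic to the adjoint of a map $X\to\Omega T$, and therefore to a map into $T'$.

If $d=0$, we conclude that $\Sigma X$ is cell-like. Otherwise $\sd\Sigma X\le d+1=r-k+1$. This proves (1).

Under the assumptions of (2), $\sd\Sigma^kX$ is finite and $H^*(\Sigma X;\ZZ)$ is finitely generated. By what we have just proved, $\Sigma X$ has the shape of a finite-dimensional metrizable continuum $C$. Every map from $C$ to a CW complex factors up to homotopy through a simply connected one, so $C$ has property $1$-UV. By a theorem of Geoghegan and Lacher \cite{GL}, a finite-dimensional metrizable $1$-UV continuum with finitely generated integral \v{C}ech cohomology has the shape of a finite complex. This proves (2).
\end{proof}

\section{Hilbert cube manifolds}\label{sec:geometry}

Let $Q$ be the Hilbert cube. Chapman's complement theorem \cite{Ch} states that two Z-sets in $Q$ have the same shape if and only if their complements are homeomorphic. It turns our results into the statement that, in two recognition problems, multiplying by $\RR$ achieves as much as multiplying by any Euclidean space.

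\begin{cor}\label{cor:manifold}
Let $X\subset Q$ be a non-empty Z-set, let $M:=Q\setminus X$ and let $k\ge1$.
\begin{itemize}
\item[(1)] If $M\times\RR^k$ is homeomorphic to $Q\times[0,1)$, then so is $M\times\RR$.
\item[(2)] Assume that $X$ is connected. If $M\times\RR^k$ is homeomorphic to the complement in $Q$ of a Z-embedded compact polyhedron, then $M\times\RR$ has the same property.
\end{itemize}
\end{cor}

\begin{proof}
For $j\ge1$, the manifold $M\times\RR^j$ is homeomorphic to the complement of the Z-set
\[
X_j:=(X\times D^j)\cup(Q\times S^{j-1})
\]
in the Hilbert cube $Q\times D^j$. The inclusion $X\times S^{j-1}\subset X\times D^j$ is a cofibration and $Q\times S^{j-1}\to S^{j-1}$ is a homotopy equivalence. Hence $X_j$ is homotopy equivalent to $X*S^{j-1}\cong\Sigma^jX$.

The space $Q\times[0,1)$ is the complement of a contractible Z-set in $Q\times[0,1]$. By the complement theorem, it is homeomorphic to $M\times\RR^j$ if and only if $\Sigma^jX$ is cell-like. Similarly, $M\times\RR^j$ has the property in (2) if and only if $\Sigma^jX$ has the shape of a compact polyhedron. Now apply Theorems \ref{thm:main} and \ref{thm:dim}.
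\end{proof}

\section{Two counterexamples}\label{sec:counter}

Both examples are inverse limits $X=\lim_nX_n$ of sequences of connected finite complexes. Such an $X$ is a metrizable continuum, and $[X,T]$ is the colimit of the sets $[X_n,T]$ for every CW complex $T$.

\subsection{No suspension}\label{subsec:zero}

A finite acyclic complex can fail to be contractible only because of its fundamental group. For compacta, the suspension in Theorem \ref{thm:main} is needed however connected the space is. The following is a higher-dimensional version of the curve of Case and Chamberlin \cite{CC}.

\begin{prop}\label{prop:zero}
There is a metrizable continuum $X$ with trivial homotopy pro-groups such that $\Sigma X$ is cell-like and $X$ is not.
\end{prop}

\begin{proof}
Define odd integers by $m_1:=3$ and $m_{n+1}:=3m_n-2$. Let $X_n:=S^{m_n}\vee S^{m_n}$, and denote by $a$ and $b$ the inclusions of the two spheres. Let $w_n\colon X_{n+1}\to X_n$ be given by the Whitehead products $[a,[a,b]]$ and $[b,[a,b]]$. The connectivity of $X_n$ tends to infinity, so the homotopy pro-groups of $X:=\lim_nX_n$ are trivial. Whitehead products suspend trivially, so $\Sigma X$ is cell-like.

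By the theorems of Bott--Samelson and Samelson (see \cite{Wh}), $H_*(\Omega X_n;\QQ)$ is the tensor algebra on two generators $x,y$ of even degree. Moreover, $\Omega w_n$ sends the two generators of $H_*(\Omega X_{n+1};\QQ)$ to $\pm[x,[x,y]]$ and $\pm[y,[x,y]]$. These are linearly independent tensors of the same length, and hence $H_*(\Omega w_n;\QQ)$ is injective. Thus no composite $X_n\to X_1$ is null-homotopic, and $X\to X_1$ is essential.
\end{proof}

\subsection{Infinitely many suspensions}\label{subsec:stable}

In Theorem \ref{thm:main} a single $k$ works for all maps to CW complexes. We now show that $k$ cannot be allowed to depend on the map. The use of the Sullivan conjecture to keep a map essential along an inverse sequence is due to Dydak and Walsh \cite{DW}; see also \cite{Lev}.

Fix a prime $p$ and let $W$ be the $p$-completion of $S^3$. We need two known facts.
\begin{itemize}
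\item[(a)] If $E$ is a connected infinite loop space with torsion fundamental group, then $\Map_*(E,W)$ is weakly contractible. This follows from McGibbon's theorem \cite{Mc} that the Neisendorfer localization of $E$ is contractible, since $W$ is local for this localization by Miller's theorem \cite{Mi}.
\item[(b)] A map from a CW complex to $W$ which is null-homotopic on all finite subcomplexes is null-homotopic (see \cite{Su}).
\end{itemize}

\begin{lem}\label{lem:stable}
Let $K$ be a $2$-connected finite complex and let $u\colon K\to W$ be an essential map. Then there are a $2$-connected finite complex $K'$ and a pointed map $w\colon K'\to K$ such that $w$ is stably null-homotopic and $u\circ w$ is essential.
\end{lem}

\begin{proof}
Let $q\colon F\to K$ be the fibre of the stabilization map $K\to\Omega^\infty\Sigma^\infty K$. By adjunction, $q$ is stably null-homotopic. The fibre of $q$ is the simply connected infinite loop space $E:=\Omega^{\infty+1}\Sigma^\infty K$. By (a), the inclusion of the constant maps $W\to\Map(E,W)$ is an equivalence. Now $\Map(F,W)$ is the space of sections of a fibration over $K$ with fibre $\Map(E,W)$. Hence
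\[
q^*\colon\Map(K,W)\longrightarrow\Map(F,W)
\]
is an equivalence (this is Zabrodsky's lemma), and $u\circ q$ is essential.

The space $F$ is $2$-connected by the Freudenthal theorem, and its homotopy groups are finitely generated. So it has a CW model with finite skeleta, one $0$-cell and no cells of dimension $1$ or $2$. By (b), the restriction of $u\circ q$ to some skeleton $K'$ is essential. Take $w:=q|_{K'}$.
\end{proof}

\begin{prop}\label{prop:stable}
There is a metrizable continuum $X$ with the stable shape of a point such that $\sd\Sigma^kX=\infty$ for all $k\ge0$. In particular, no suspension of $X$ is cell-like.
\end{prop}

\begin{proof}
Start from $X_1:=S^3$ and the completion map $X_1\to W$. Applying Lemma \ref{lem:stable} repeatedly, we obtain an inverse sequence of finite complexes $X_n$ whose bonding maps are stably null-homotopic and whose composites $X_n\to S^3$ are essential. Its limit $X$ has the stable shape of a point, and the projection $X\to S^3$ is essential.

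Suppose that $\sd\Sigma^kX<\infty$ for some $k$. Since $S^3$ is a loop space, Proposition \ref{prop:conv} gives $[X,S^3]=\pi_0\hh_X(S^3)$. The bonding maps vanish in reduced cohomology, so $X$ is acyclic above $0$, and $\hh_X(S^3)$ is connected by Lemma \ref{lem:postnikov}. This contradicts the existence of an essential map $X\to S^3$.
\end{proof}

\end{document}
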